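\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\sV}{\mathscr V}
\newcommand{\dd}{\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Euclidean Voronoi cells have the fewest vertices]{Euclidean Poisson--Voronoi cells have the fewest vertices in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A convex body $K\subset\R^d$ defines a distance, and with it a Voronoi tessellation of a stationary Poisson process. The expected number of vertices of the typical cell is an affine invariant of $K$. It is shown that, for all sufficiently large $d$, this invariant is minimal if and only if $K$ is an ellipsoid. Neither symmetry nor smoothness of $K$ is assumed. It follows that in these dimensions the typical Voronoi cell on the round sphere has asymptotically the fewest vertices among all closed Finsler manifolds. For norms, a lower bound within a constant factor of the Euclidean value is obtained in every dimension $d\geq3$.
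\end{abstract}

\maketitle

\section{Introduction}

A Voronoi tessellation is built from a discrete set of nuclei and a way of measuring distance: every point of the space is assigned to its nearest nucleus. When the nuclei are uniformly random, the mean combinatorial structure of the cells depends on the distance alone. In spaces of constant curvature this structure is understood. The expected vertex number of the typical Poisson--Voronoi cell in $\R^d$ is classical, see \cite[Section~10.2]{SW}. Kabluchko and Th\"ale \cite{KT} determined the whole expected $f$-vector on the sphere, and hyperbolic space was treated in \cite{GKT}. On a Riemannian manifold, Calka, Chapron and Enriquez \cite{CCE} showed that the expected vertex number tends to the Euclidean one as the intensity grows. The shape of the Euclidean cell in high dimensions is described in \cite{IKM}.

In all these models small balls are nearly ellipsoids. In this paper we let them be homothets of an arbitrary convex body $K$. This is the setting of convex distance functions in computational geometry, and of crystals growing from their nuclei at a direction-dependent speed. In the plane, Euler's relation leaves no room for the mean vertex number to depend on $K$. From dimension three on the situation changes. For example, Icking, Klein, L\^e and Ma \cite{IKLM} found smooth norms on $\R^3$ for which arbitrarily many spheres pass through the same four points, stably under perturbation. It is therefore natural to ask which distance produces the simplest cells.

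We prove that in all sufficiently high dimensions the Euclidean distance, and only it, minimizes the expected number of vertices (Theorem~\ref{thm:main}). Hence the spherical cells of \cite{KT} are asymptotically extremal among all Finsler manifolds of these dimensions (Corollary~\ref{cor:finsler}). We do not settle the remaining dimensions. There we show that no norm can improve on the Euclidean value by more than a constant factor (Proposition~\ref{prop:all}).

Sharp inequalities of this type have a long history for Poisson hyperplane tessellations, where they follow from affine isoperimetric inequalities for an associated zonoid \cite[Section~10.4]{SW}. To our knowledge, no such result was available for the vertex number of Voronoi cells. The zonoid that arises here lies in $\R^{d+1}$ and projects onto a dilate of the projection body $\Pi K$. The closest earlier work is therefore the recent solution of Petty's conjecture \cite{Petty} on the minimal volume of $\Pi K$. It is due to Chen, Feng, Li, Xi and Xu \cite{CFLXX} for $d=3$ and to OpenAI \cite{OAI} for $d\geq4$; bodies of revolution were treated by Mielke-Sulz \cite{MS}.

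We take three ideas from \cite{OAI}: the representation of a surface area measure by the gradient of a gauge, the use of a spherical sign test, and the removal of second harmonics by a choice of position. The new difficulty is the additional coordinate, which carries the support function of $K$. Our extremal zonoid is a spindle rather than a ball, and the sign test produces an error term involving the support function. We absorb this term by letting the threshold of the test depend on the support function itself.

\section{The typical cell and its vertex number}

\subsection{The typical cell}

Let $K\subset\R^d$, $d\geq2$, be a convex body with the origin in its interior. We write $\|x\|_K=\inf\{s>0:x\in sK\}$ for its gauge, $h_K$ for its support function, $S_K$ for its surface area measure on $\Sp$ and $|K|$ for its volume. The Euclidean unit ball is $B^d$, and $\kappa_d=|B^d|$. Our reference for convex geometry is \cite{Schneider}. We shall often use that
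\[
\int h_K\,\dd S_K=d|K|,\qquad \int u\,S_K(\dd u)=0 .
\]

Let $\mathcal P$ be a stationary Poisson process in $\R^d$ of unit intensity. By Slivnyak's theorem, the \emph{typical cell} of the Voronoi tessellation of $\mathcal P$ with respect to $K$ can be realized as the cell of the origin in $\mathcal P\cup\{0\}$,
\[
\sV_K:=\{x\in\R^d:\|0-x\|_K\leq\|y-x\|_K\text{ for all }y\in\mathcal P\}.
\]
A \emph{vertex} is a point belonging to at least $d+1$ cells. We denote by $f_0(\sV_K)$ the number of vertices in $\sV_K$ and put
\[
v(K):=\E f_0(\sV_K).
\]

\subsection{Reduction to a zonoid}

Points of $\R^{d+1}$ are written as $(x_0,x)$ with $x\in\R^d$, and $e:=(1,0)$. Let $Z_K\subset\R^{d+1}$ be the origin-symmetric zonoid with support function
\[
h_{Z_K}(x_0,x)=\int_{\Sp}|x_0h_K(u)+\ip xu|\,S_K(\dd u).
\]
It has interior points. Up to a homothety it is the lift zonoid, in the sense of \cite{KM}, of the gradient of $\|\cdot\|_K$ at a uniform point of $K$. The usual Euclidean computation of the vertex number takes the following form.

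\begin{proposition}\label{prop:formula}
We have
\begin{equation}\label{eq:formula}
v(K)=\frac1{d^2|K|^d}\int\left|\det\begin{pmatrix}h_K(u_0)&\cdots&h_K(u_d)\\u_0&\cdots&u_d\end{pmatrix}\right|\dd S_K^{\otimes(d+1)}
=\frac{(d+1)!}{2^{d+1}d^2}\,\frac{|Z_K|}{|K|^d}.
\end{equation}
\end{proposition}

\begin{proof}
Consider the locally Lipschitz map
\[
(x,s,z_0,\ldots,z_d)\mapsto(x+sz_0,\ldots,x+sz_d)
\]
from $\R^d\times(0,\infty)\times(\partial K)^{d+1}$ to $(\R^d)^{d+1}$. Let $u_i$ be the outer unit normal at $z_i$, which is unique almost everywhere. Moving $z_i$ moves only the $i$-th image point, and does so within $u_i^\perp$ with dilation factor $s$. The $u_i$-component of the differential of that point is $h_K(u_i)\,\dd s+\ip{u_i}{\dd x}$. So the Jacobian is $s^{d^2-1}$ times the absolute determinant in \eqref{eq:formula}. The same holds for the map $(s,z_0,\ldots,z_d)\mapsto(s(z_i-z_0))_{i=1}^d$ obtained by fixing the first image point at $0$.

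With $d+2$ points in place of $d+1$, the domain has smaller dimension than the target. Hence almost surely no point lies in $d+2$ cells. The vertices of $\sV_K$ then correspond to the homothets $x+sK$ that have $0$ and $d$ points of $\mathcal P$ on their boundary and no point of $\mathcal P$ inside. By the Mecke formula and the area formula, $v(K)$ equals the integral in \eqref{eq:formula} multiplied by
\[
\frac1{d!}\int_0^\infty s^{d^2-1}\exp(-|K|s^d)\,\dd s=\frac1{d^2|K|^d}.
\]
The second equality is the volume formula for zonoids \cite[Theorem~5.3.2]{Schneider}.
\end{proof}

For $T\in\mathrm{GL}(d)$ and a continuous $1$-homogeneous function $\varphi$ one has $\int\varphi\,\dd S_{TK}=|\det T|\int\varphi(T^{-\top}u)\,S_K(\dd u)$. Therefore
\begin{equation}\label{eq:affine}
Z_{TK+y}=|\det T|\,\big\{(x_0+\ip y{T^{-\top}x},\,T^{-\top}x):(x_0,x)\in Z_K\big\},\qquad y\in\R^d.
\end{equation}
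Thus the right-hand side of \eqref{eq:formula} is affinely invariant. We use it as the definition of $v(K)$ when the origin is not interior to $K$.

\subsection{The extremal distance}

We can now state our main result. It is proved in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:main}
There is an absolute constant $d_0$ such that, for every $d\geq d_0$ and every convex body $K\subset\R^d$,
\[
v(K)\geq v(B^d),
\]
with equality if and only if $K$ is an ellipsoid.
\end{theorem}

\begin{remark}
We have not computed $d_0$, and the value implicit in the proof is large. We conjecture that the theorem holds for all $d\geq3$.
\end{remark}

\section{Explicit values and consequences}

\subsection{Balls, parallelotopes and simplices}

The Euclidean value can be written as
\begin{equation}\label{eq:ball}
v(B^d)=(d+1)(d-1)!\,\varrho_d\,\frac{\kappa_{d-1}^d}{\kappa_d^{d-2}},\qquad
\varrho_d:=\frac{\Gamma(\frac d2)\,\Gamma(\frac{d^2-1}2)}{\Gamma(\frac{d-1}2)\,\Gamma(\frac{d^2}2)}.
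\end{equation}
It also follows from \eqref{eq:formula} and the parametrization in Section~\ref{sec:spindle}. For a polytope the integral in \eqref{eq:formula} is a finite sum. Evaluating it for the unit cube and for the standard simplex gives
\[
v(\text{parallelotope})=2^{d-1}(d+1)(d-1)!,\qquad v(\text{simplex})=(d+1)d^{d-1}.
\]
All three values equal $6$ for $d=2$. For $d=3$ they are $96\pi^2/35\approx27.07$, $32$ and $36$. Up to exponential factors, the Euclidean value grows like $d^{d/2}$ and the other two like $d^d$.

\subsection{A bound for norms in every dimension}

The projection body of $K$ has volume $|\Pi K|=\frac1{d!}\int|\det(u_1,\ldots,u_d)|\,\dd S_K^{\otimes d}$. The solution of Petty's conjecture \cite{CFLXX,OAI} states that
\begin{equation}\label{eq:petty}
|\Pi K|\geq\kappa_{d-1}^d\kappa_d^{2-d}\,|K|^{d-1}
\end{equation}
for every convex body in $\R^d$, $d\geq3$. We use \eqref{eq:petty} only in the next proposition.

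\begin{proposition}\label{prop:all}
Let $d\geq3$ and $K=-K$. Let $\varepsilon_0,\ldots,\varepsilon_d$ be independent fair signs. Then
\[
v(K)\geq\theta_d\,v(B^d),\qquad\theta_d:=\frac{\E|\varepsilon_0+\ldots+\varepsilon_d|}{(d+1)\varrho_d}.
\]
Here $\theta_3=105/128$, and $\theta_d\to\sqrt{2/\pi}$ as $d\to\infty$.
\end{proposition}

\begin{proof}
Since $h_K$ and $S_K$ are even, we may replace $u_i$ by $\varepsilon_iu_i$ in \eqref{eq:formula}. Expanding along the first row and averaging over the signs turns the integrand into $\E|\sum_i\varepsilon_ia_i|$, where $a_i=h_K(u_i)|\det(u_j)_{j\neq i}|$. This is a convex, permutation-invariant function of $(a_i)$. It is therefore at least $\E|\sum_i\varepsilon_i|$ times the arithmetic mean of the $a_i$. Each $a_i$ has integral $d|K|\,d!\,|\Pi K|$, and the claim follows from \eqref{eq:ball} and \eqref{eq:petty}.
\end{proof}

\subsection{The sphere among Finsler manifolds}

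Let $\mathcal M$ be a closed connected $d$-dimensional manifold with a smooth Finsler metric, not necessarily reversible, whose unit balls are $K_x\subset T_x\mathcal M$. Let $X_1,\ldots,X_n$ be independent points with a common law $\mu$ that has a positive continuous density. Assign each $x\in\mathcal M$ to the points $X_i$ minimizing the distance from $x$ to $X_i$. As in \cite{KT}, the typical cell $\sV_n$ is distributed as the cell of $X_1$. On the round sphere with its uniform distribution, $\E f_0(\sV_n)\to v(B^d)$; see \cite{CCE,KT}.

\begin{corollary}\label{cor:finsler}
If $d\geq d_0$, then $\liminf_{n\to\infty}\E f_0(\sV_n)\geq v(B^d)$. The inequality is strict unless the metric is Riemannian.
\end{corollary}

\begin{proof}
Count only the vertices at distance $s\leq Rn^{-1/d}$ from their nuclei, and repeat the proof of Proposition~\ref{prop:formula} with $\exp_x(sz_i)$, $z_i\in\partial K_x$, in place of $x+sz_i$. In a chart these two expressions differ by $s^2$ times a smooth function of $(x,s,z_i)$. The Jacobian is thus $s^{d^2-1}(|\det|+O(s))$, with the determinant of \eqref{eq:formula} formed from $K_x$. The $\mu$-measure of the corresponding ball is asymptotic to $|K_x|s^d$ times the density at $x$. Letting $n\to\infty$ and then $R\to\infty$ gives
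\[
\liminf_{n\to\infty}\E f_0(\sV_n)\geq\int_{\mathcal M}v(K_x)\,\mu(\dd x).
\]
The integrand is continuous, and Theorem~\ref{thm:main} applies. It shows that the inequality is strict unless every $K_x$ is an ellipsoid.
\end{proof}

\begin{remark}
For a non-reversible metric the ellipsoids $K_x$ need not be centred. In that case ``Riemannian'' in Corollary~\ref{cor:finsler} is to be understood up to translations of the unit balls, that is, the exceptional metrics are the Randers metrics.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Preliminaries}

From now on $d$ is large. The letters $c,C$ denote positive absolute constants that may change from line to line, and $o(\cdot)$ refers to $d\to\infty$, uniformly in $K$. We let $\xi$ and $\eta$ be independent uniform points of $\Sp$. Functions on $\Sp$ are regarded as random variables, and all $L^p$-norms refer to probability measures.

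The first lemma is the case $p=1$ of the $L_p$ Aleksandrov problem, solved in \cite{HLYZ}; see also \cite{OAI}. We recall the short argument.

\begin{lemma}\label{lem:rep}
For every convex body $K$ there are a number $\vartheta>0$ and a gauge $F=\|\cdot\|_L$ with $\E F(\xi)=1$ such that
\begin{equation}\label{eq:rep}
\int\varphi\,\dd S_K=\vartheta\,\E\varphi(\nabla F(\xi))
\end{equation}
for all continuous, positively $1$-homogeneous $\varphi$. Moreover, $\E\nabla F=0$, $F\leq|\nabla F|\leq C\sqrt d$ almost everywhere on $\Sp$, and $\|F-1\|_2\leq C$.
\end{lemma}

\begin{proof}
Minimize $\E\log\|\xi\|_L+\int h_L\,\dd S_K$ over compact convex sets $L\ni0$. If $R=\max_{x\in L}|x|$, the first term is at least $-\log R$ and the second is at least a positive multiple of $R$. A minimizer exists by Blaschke's selection theorem and Fatou's lemma. It contains $0$ in its interior, since the first term is finite.

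Put $L_s=\{x:\ip xu\leq h_L(u)+s\varphi(u)\text{ for all }u\in\Sp\}$. Then $h_{L_s}\leq h_L+s\varphi$ and $\|\xi\|_{L_s}=\max_u\ip\xi u/(h_L(u)+s\varphi(u))$. For $s=0$ and almost every $\xi$ the maximizer $u$ is unique, and $u/h_L(u)$ is the gradient of $\|\cdot\|_L$ at $\xi$. So the derivative of $\log\|\xi\|_{L_s}$ at $s=0$ is $-\varphi(u/h_L(u))$, and the difference quotients are bounded. Minimality gives \eqref{eq:rep} with $\vartheta=1$, and we dilate $L$ to obtain $\E F=1$.

Linear $\varphi$ give $\E\nabla F=0$. If $y$ is a gradient of $F$, then $F\geq\ip y\cdot_+$, so that $1\geq c|y|/\sqrt d$. The last bound follows from the Poincar\'e inequality on $\Sp$.
\end{proof}

Error terms will be measured in a norm close to that of $L^1$. Put $p=82/81$ and
\[
N(\varphi):=\|\varphi\|_p+d^{-2}\|\varphi\|_2\leq2\|\varphi\|_2 .
\]
H\"older's inequality gives $\|\varphi\|_p\leq\|\varphi\|_1^{40/41}\|\varphi\|_2^{1/41}$ and $\|\varphi\|_p^2\leq\|\varphi\|_1\|\varphi\|_2$. Hence
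\begin{equation}\label{eq:N}
N(\varphi)\leq d^{1/20}\|\varphi\|_1+2d^{-2}\|\varphi\|_2,\qquad
N(\varphi)^2\leq2\|\varphi\|_1\|\varphi\|_2+2d^{-4}\|\varphi\|_2^2 .
\end{equation}

\begin{lemma}\label{lem:deficit}
Let $0<u\leq C\sqrt d$ be a random variable with $\E u=1$, let $n\in\{d,d+1\}$, and put $D=\log\E u^{-n}\geq0$. Then $\|u-1\|_2^2\leq CD$ and
\[
N(u-1)\leq C\,\frac{\sqrt D+d^{1/20}D}{d},\qquad
N(u-1)^2\leq C\Big(\frac1d+\|u-1\|_2\Big)\frac Dd .
\]
\end{lemma}

\begin{proof}
We claim that $u-1=u'+u''$, where $u'$ and $u''$ have disjoint supports, $\|u'\|_2^2\leq CD/d^2$ and $\|u''\|_1\leq CD/d$. Then $\|u''\|_2^2\leq CD$, and the lemma follows from \eqref{eq:N}.

If $D\leq1$, split according to whether $|u-1|\leq1/n$. The convex function $u^{-n}-1+n(u-1)$ is at least $cn^2(u-1)^2$ on this event and at least $cn|u-1|$ off it. Its mean is $\exp(D)-1\leq2D$, which proves the claim. If $D>1$, take $u'=0$ and use
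\[
\E|u-1|=2\E(1-u)_+\leq\frac2n\,\E\log(1+u^{-n})\leq\frac2n\log(1+\exp D)\leq\frac{4D}n.\qedhere
\]
\end{proof}

\subsection{The zonoid of the ball}\label{sec:spindle}

Let $Z_0=Z_{B^d}/(d\kappa_d)$, and let $G_0$ be its gauge. The support function of $Z_0$ is $\E|x_0+\ip x\xi|$. For $b\in\R$ put
\[
t(b)=\E\sgn(b+\xi_1),\quad r(b)=\E[\xi_1\sgn(b+\xi_1)],\quad\omega(b)=\E|b+\xi_1|=r(b)+b\,t(b).
\]
Let $r_0=\E|\xi_1|\sim\sqrt{2/(\pi d)}$. For $|b|<1$,
\begin{equation}\label{eq:rt}
\begin{gathered}
r(b)=r_0(1-b^2)^{\frac{d-1}2},\qquad t'(b)=(d-1)r_0(1-b^2)^{\frac{d-3}2},\\
r'(b)=-b\,t'(b),\qquad r_0\leq\omega(b)\leq r_0(1+db^2).
\end{gathered}
\end{equation}
For $|a|<1$, the boundary point of $Z_0$ with outer normal $(a,\eta)$ is
\[
P=(t(a),r(a)\eta),\qquad\text{and}\qquad\nabla G_0(P)=(a,\eta)/\omega(a).
\]
These points exhaust $\partial Z_0\setminus\{\pm e\}$. We let $a$ be random, independent of $\xi$ and $\eta$, with probability density
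\[
\nu=\omega w\quad\text{on }(-1,1),\qquad\text{where } w\ \propto\ r^{d-1}t'\ \propto\ (1-a^2)^{(d^2-d-2)/2}.
\]
Then $P$ is distributed according to the cone measure of $Z_0$. Polar integration shows that a convex body with gauge $G$ has volume $|Z_0|\,\E G(P)^{-(d+1)}$. The divergence theorem gives
\begin{equation}\label{eq:iso0}
\E[\nabla G_0(P)\otimes P]=\frac{I_{d+1}}{d+1}.
\end{equation}

By \eqref{eq:rt}, the product $d\cdot a$ converges in law to a standard Gaussian variable, and
\begin{equation}\label{eq:moments}
\E\big[(1+d|a|)^q(1-a^2)^{-qd}\big]\leq C(q)\qquad\text{for each fixed $q>0$ and all large $d$.}
\end{equation}
In particular, $\E t(a)^2\leq C/d$ and $\E r(a)\geq cr_0$, and $\sqrt d\,t(a)$ has a non-degenerate Gaussian limit.

\subsection{Choice of position}

Let $G$ be the gauge of $Z_K$. The function $T\mapsto\E G(TP)$ is a norm on the space of matrices. It therefore attains its minimum on the closed group of all $T\in\mathrm{SL}(d+1)$ for which $Te$ is a positive multiple of $e$. By \eqref{eq:affine}, each such $T^{-1}Z_K$ is a dilate of $Z_{K'}$ for an affine image $K'$ of $K$. We replace $K$ by a suitable $K'$ and assume that the minimum is attained at the identity. The origin need no longer belong to $K$.

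For this $K$ take $F$ and $\vartheta$ from Lemma~\ref{lem:rep}, and put
\[
H=h_K(\nabla F),\qquad\bar H=\E H=d|K|/\vartheta,\qquad Z=Z_K/\vartheta .
\]
By \eqref{eq:rep},
\begin{equation}\label{eq:hZ}
h_Z(x_0,x)=\E|x_0H+\ip x{\nabla F}| .
\end{equation}
Write the gauge of $Z$ as $Mg$, where $M>0$ and the norm $g$ satisfies $\E g(P)=1$. Put
\[
\gamma=\gamma(a,\eta)=g(P)-1 .
\]
Minimality and Euler's identity give $\E\ip{\nabla g(P)}{XP}=\tr X/(d+1)$ for every matrix $X$ with $Xe\in\R e$. Writing $\nabla g=(\partial_0g,\nabla_xg)$, evaluated at $P$, this means
\begin{equation}\label{eq:iso}
\E[\partial_0g\cdot P]=\frac e{d+1},\qquad\E[\nabla_xg\otimes r(a)\eta]=\frac{I_d}{d+1}.
\end{equation}
This position is a variant of the $\ell$-position of asymptotic convex geometry; compare \cite{GM}. It already forces $\gamma$ to be small.

\begin{lemma}\label{lem:position}
We have $g(e)=o(\sqrt d)$, $\max_{u\in\Sp}g(0,u)=o(d)$, $g(P)\leq C\sqrt d$ and $\|\gamma\|_2=o(1)$.
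\end{lemma}

\begin{proof}
Let $z$ be either $e$ or $(0,u)$ with $u\in\Sp$, and write $P=P'+sz$ with $P'\perp z$. The law of $P$ is invariant under $s\mapsto-s$. The average of $g(P'+sz)$ and $g(P'-sz)$ is at least $g(P')$, and also at least $|s|g(z)$. Hence $\E g(P')\leq1$, and \eqref{eq:iso} together with convexity gives
\begin{equation}\label{eq:lip}
\frac1{d+1}=\E[s\ip{\nabla g(P)}z]\geq\E[g(P)-g(P')]\geq\E\big(|s|g(z)-g(P')\big)_+ .
\end{equation}

For $z=e$ we have $\E[g(P')\mid a]\leq r(a)/\E r(a)\leq C$. By Jensen's inequality, $\E(|t(a)|g(e)-C)_+\leq1/d$. Since $\sqrt d\,t(a)$ has a Gaussian limit, this forces $g(e)=o(\sqrt d)$.

For $z=(0,u)$ condition on $y=\ip\eta u$. Then $P'=(t(a),\sqrt{1-y^2}\,r(a)\eta')$, where $\eta'$ is uniform on the unit sphere of $u^\perp$. The conditional mean of $g(P')$ is an even convex function of $\sqrt{1-y^2}$, and hence non-increasing in $|y|$. So it is at most $2$ whenever $|y|$ exceeds its median $y_*$. Jensen's inequality and \eqref{eq:lip} yield
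\[
\E\big[(cr_0|y|\,g(0,u)-2)_+\mathbf 1_{\{|y|\geq y_*\}}\big]\leq1/d .
\]
Since $\sqrt d\,y$ has a Gaussian limit, $g(0,u)=o(d)$ uniformly in $u$.

The bound on $g(P)$ is now immediate. By the Poincar\'e inequality, $g(0,r_0\eta)$ has variance $o(1)$, and its mean is bounded. Finally,
\[
|g(P)-g(0,r_0\eta)|\leq g(e)|t(a)|+da^2g(0,r_0\eta),
\]
and the right-hand side is $o(1)$ in $L^2$.
\end{proof}

\subsection{Spherical harmonic estimates}

Let $\Gamma=g-G_0$. For $\lambda\in[0,3/2]$ define $A_\lambda:\Sp\to\R$ and $B_\lambda:\Sp\to\R^d$ by
\[
(A_\lambda(\xi),B_\lambda(\xi))=\E\big[\nabla\Gamma(P)\sgn(\lambda a+\ip\xi\eta)\,\big|\,\xi\big].
\]
They are continuous in $(\lambda,\xi)$. This subsection proves the following bounds.

\begin{proposition}\label{prop:harm}
There are functions $A^*,B^*$ on $\Sp$ such that, almost everywhere and for all $\lambda\in[1/2,3/2]$,
\[
|A_1|\leq A^*,\qquad|A_\lambda-A_1|\leq|\lambda-1|A^*,\qquad|B_\lambda-B_1|\leq|\lambda-1|B^*,
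\]
and such that
\begin{enumerate}
\item[(a)] $\E A_1=0$, and $\E[|\varphi|A^*]\leq Cd^{-1}N(\varphi)N(\gamma)$ for all $\varphi\in L^2(\Sp)$;
\item[(b)] $\|B^*\|_2+|\E B_1|\leq Cd^{-1/2}N(\gamma)$;
\item[(c)] $|\E\ip{\nabla F}{B_1}|\leq CN(F-1)N(\gamma)$.
\end{enumerate}
\end{proposition}

We refer to \cite{Groemer} for spherical harmonics. Let $P_k^{(n)}$ be the Legendre polynomial of degree $k$ and dimension $n$, with $P_k^{(n)}(1)=1$. By the Funk--Hecke theorem, the kernel $\sgn(b+\ip\xi\eta)$ acts on harmonics of degree $k$ as multiplication by
\[
s_k(b)=\E\big[\sgn(b+\xi_1)P_k^{(d)}(\xi_1)\big].
\]
Thus $s_0=t$ and $s_1=r$. Put $\delta_l=d^{-\min(\lfloor l/2\rfloor,5)}$.

\begin{lemma}\label{lem:mult}
For $k\geq0$, $0\leq j\leq3$ and $b\in\R$,
\[
(1+k)^2|s_k^{(j)}(b)|\leq C(1+d|b|)^{10}\,d^{\,j-1/2}\,\delta_{k+j}.
\]
\end{lemma}

\begin{proof}
For $k=j=0$ use $|t(b)|\leq C\sqrt d\,|b|$. Otherwise $l:=k+j-1\geq0$, and $s_k^{(j)}$ vanishes outside $(-1,1)$. Inside this interval, $s_k'(b)=t'(b)P_k^{(d)}(-b)$. Combining this with the identity
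\[
\frac{\dd}{\dd b}\Big[(1-b^2)^{\frac{n-1}2}P_{i-1}^{(n+2)}(b)\Big]=-(n-1)(1-b^2)^{\frac{n-3}2}P_i^{(n)}(b),\qquad i\geq1,
\]
we obtain
\[
|s_k^{(j)}(b)|\leq Cd^{\,j-1/2}(1-b^2)^{\frac{d-1}2-j}\,|P_l^{(n)}(b)|,\qquad n=d+2-2j .
\]
Laplace's integral representation reads $P_l^{(n)}(b)=\E(b+\mathrm i\sqrt{1-b^2}\,\zeta)^l$, where $\zeta$ is a coordinate of a uniform point of $\mathbb S^{n-2}$.

If $l\leq10$, expand the power. The odd moments of $\zeta$ vanish and $\E\zeta^{2i}\leq Cd^{-i}$, so $|P_l^{(n)}(b)|\leq C(1+d|b|)^{10}d^{-\lceil l/2\rceil}$, as required.

If $l>10$, put $x^2=b^2+(1-b^2)\zeta^2$. Then
\[
l^2|x|^l\leq\frac{C|x|^{10}}{(1-x^2)^2}\leq\frac{C(b^2+\zeta^2)^5}{(1-b^2)^2(1-\zeta^2)^2}.
\]
Taking expectations gives $l^2(1-b^2)^2|P_l^{(n)}(b)|\leq C(1+d|b|)^{10}d^{-5}$, which completes the proof.
\end{proof}

For functions of $a$ we write $X\lesssim Y$ if $|X|\leq C(1+d|a|)^C(1-a^2)^{-Cd}\,Y$, uniformly in the degree $k$ and in $\lambda\in[0,3/2]$. By \eqref{eq:rt},
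\begin{equation}\label{eq:sizes}
a,\ \frac r{t'},\ \frac t{t'}\lesssim\frac1d,\qquad\frac tr\lesssim1,\qquad\frac1r,\ \frac1\omega\lesssim\sqrt d .
\end{equation}
Let $\gamma_k(a)$ be the component of degree $k$ of the function $\gamma(a,\cdot)$.

\begin{lemma}\label{lem:smooth}
Suppose that $\mu_k\lesssim\nu$ for all $k$ and $\mu_k\lesssim d^{-4}\nu$ for $k\geq11$. Then the function $U=\sum_k\int\mu_k(a)\gamma_k(a)\,\dd a$ satisfies
\[
\|U\|_2\leq CN(\gamma),\qquad\E|\varphi U|\leq CN(\varphi)N(\gamma)\quad\text{for all }\varphi\in L^2(\Sp).
\]
\end{lemma}

\begin{proof}
Write $U=U'+U''$, where $U'$ collects the degrees $k\leq10$. Beckner's hypercontractive inequality \cite{Beckner} implies that $\|Y\|_q\leq(q-1)^{k/2}\|Y\|_2$ for $q\geq2$ and every spherical harmonic $Y$ of degree $k$, in every dimension. We take $q=82$, the exponent conjugate to $p$. By duality, $\|\gamma_k(a)\|_q\leq C\|\gamma(a,\cdot)\|_p$ for $k\leq10$. H\"older's inequality in $a$ and \eqref{eq:moments} then give $\|U'\|_q\leq C\|\gamma\|_p$. Orthogonality, the Cauchy--Schwarz inequality and \eqref{eq:moments} give $\|U''\|_2\leq Cd^{-4}\|\gamma\|_2$. Both claims follow.
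\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:harm}]
\emph{Step 1: the expansions.}
Put $\Gamma_r=\ip{\nabla_x\Gamma}\eta$. Euler's identity and the chain rule give $t\,\partial_0\Gamma+r\Gamma_r=\gamma$ and $t'(\partial_0\Gamma-a\Gamma_r)=\partial_a\gamma$ almost everywhere. With $\nabla_S$ denoting the spherical gradient in $\eta$, it follows that
\[
\partial_0\Gamma=\frac1\omega\Big(a\gamma+\frac r{t'}\,\partial_a\gamma\Big),\qquad
\nabla_x\Gamma=\frac1\omega\Big(\gamma-\frac t{t'}\,\partial_a\gamma\Big)\eta+\frac1r\nabla_S\gamma .
\]
We apply the Funk--Hecke theorem and integrate by parts in $a$. There are no boundary terms, since $w\propto r^{d-1}t'$ and $r(\pm1)=0$. The result for $A_\lambda$ is
\[
A_\lambda=\sum_{k\geq0}\int m_k\gamma_k\,\dd a,\qquad
m_k=m_k(a,\lambda)=w\Big[(d+1)a\,s_k(\lambda a)-\lambda\frac r{t'}\,s_k'(\lambda a)\Big].
\]

To expand $B_\lambda$, associate with a harmonic $Y$ of degree $k$ the vector fields
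\[
V^-Y=kY\eta+\nabla_SY,\qquad V^+Y=(k+d-2)Y\eta-\nabla_SY .
\]
Their coordinates are harmonics of degrees $k-1$ and $k+1$, respectively. Indeed, if $Y$ is extended to a homogeneous harmonic polynomial, they are the restrictions of $\nabla Y$ and $(2k+d-2)Yx-|x|^2\nabla Y$. Since $\E|\nabla_SY|^2=k(k+d-2)\|Y\|_2^2$,
\begin{equation}\label{eq:Vnorm}
\|V^-Y\|_2^2=k(2k+d-2)\|Y\|_2^2,\qquad\|V^+Y\|_2^2=(k+d-2)(2k+d-2)\|Y\|_2^2 .
\end{equation}
Expressing $Y\eta$ and $\nabla_SY$ through $V^\pm Y$, we find in the same way as before that
\begin{equation}\label{eq:Bexp}
B_\lambda=\sum_{k\geq1}V^-\!\int b_k^-\gamma_k\,\dd a+\sum_{k\geq0}V^+\!\int b_k^+\gamma_k\,\dd a,
\end{equation}
where
\begin{gather*}
b_k^-=\frac{\rho_{k-1}+(k+d-2)\,\nu s_{k-1}(\lambda a)/r}{2k+d-2},\qquad
b_k^+=\frac{\rho_{k+1}-k\,\nu s_{k+1}(\lambda a)/r}{2k+d-2},\\
\rho_l=w\Big[\Big(2-(d-1)\frac{at}r\Big)s_l(\lambda a)+\lambda\frac t{t'}\,s_l'(\lambda a)\Big].
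\end{gather*}
Each of the two sums in \eqref{eq:Bexp} is orthogonal. For $j=0,1,2$, Lemma~\ref{lem:mult} and \eqref{eq:sizes} yield $\partial_\lambda^j\rho_l\lesssim\nu\delta_{l+j}/(1+l)^2$ and
\begin{equation}\label{eq:multbounds}
\partial_\lambda^jm_k\lesssim\nu\,\delta_{k+j},\qquad
\partial_\lambda^jb_k^-\lesssim\frac{\nu\,\delta_{k+j-1}}{k^2},\qquad
\partial_\lambda^jb_k^+\lesssim\frac{\nu\,\delta_{k+j+1}}{(1+k)(k+d)} .
\end{equation}
In particular, $A_\lambda$ and $B_\lambda$ are twice continuously differentiable in $\lambda$ as $L^2$-valued functions. The pointwise bounds in the proposition therefore hold with
\[
A^*=|A_1|+|\partial_\lambda A_\lambda|_{\lambda=1}+\int_{1/2}^{3/2}|\partial_\lambda^2A_\lambda|\,\dd\lambda,\qquad
B^*=|\partial_\lambda B_\lambda|_{\lambda=1}+\int_{1/2}^{3/2}|\partial_\lambda^2B_\lambda|\,\dd\lambda .
\]

\emph{Step 2: the lowest degrees.}
We have $\delta_l\leq1/d$ for $l\geq2$. The terms involving $\delta_0$ or $\delta_1$ are dealt with by the choice of position. Subtracting \eqref{eq:iso0} from \eqref{eq:iso} gives
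\begin{equation}\label{eq:vanish}
\E A_1=0,\qquad\E[A_1\xi]=0,\qquad\E[B_1\otimes\xi]=0 .
\end{equation}
The first two identities say that $\int m_k(a,1)\gamma_k\,\dd a=0$ for $k=0,1$. So we may replace $m_0$ and $b_1^-$ in the expansions by
\[
\hat m_0=m_0-\lambda m_0(a,1),\qquad\hat b_1^-=b_1^--\lambda m_1(a,1).
\]
We claim that
\begin{equation}\label{eq:reduced}
\partial_\lambda^j\hat m_0\lesssim\nu/d,\qquad\partial_\lambda^j\hat b_1^-\lesssim\nu/d,\qquad j=0,1,2 .
\end{equation}
The function $\hat m_0$ vanishes at $\lambda=0$ and $\lambda=1$, and $\partial_\lambda^2\hat m_0\lesssim\nu/d$ by \eqref{eq:multbounds}. This gives the first bound.

For the second, Taylor's formula and Lemma~\ref{lem:mult} show that $(t(\lambda a)-\lambda at'(0))/r$ and its first two $\lambda$-derivatives are $\lesssim1/d$. By \eqref{eq:rt} we also have $at'(0)/r-da\lesssim1/d$. Since $\partial_\lambda^j\rho_0\lesssim\nu$, it follows that $\partial_\lambda^j(b_1^--\lambda da\nu)\lesssim\nu/d$. On the other hand, $m_1(a,1)=(d+2)a\nu r/\omega$ and $0\leq1-r/\omega\leq da^2$. Hence $m_1(a,1)-da\nu\lesssim\nu/d$, and \eqref{eq:reduced} is proved.

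\emph{Step 3: conclusion.}
By \eqref{eq:multbounds}--\eqref{eq:reduced}, Lemma~\ref{lem:smooth} applies to $d\cdot A_1$, $d\cdot\partial_\lambda A_\lambda$ and $d\cdot\partial_\lambda^2A_\lambda$. This proves (a).

Let $j\in\{1,2\}$. By \eqref{eq:Vnorm}, the $j$-th $\lambda$-derivative of either sum in \eqref{eq:Bexp} has the same $L^2$-norm as a scalar series. The multipliers of these two series are bounded by $Ck\sqrt d\,|\partial_\lambda^jb_k^-|$ and $C(k+d)|\partial_\lambda^jb_k^+|$, with $\hat b_1^-$ in place of $b_1^-$. After multiplication by $\sqrt d$ they satisfy the hypotheses of Lemma~\ref{lem:smooth}. The same applies to $\E B_1=V^-\!\int\hat b_1^-\gamma_1\,\dd a$, taken at $\lambda=1$. This proves (b).

For (c), the constant part of $B_1$ does not contribute because $\E\nabla F=0$, and its linear part vanishes by \eqref{eq:vanish}. This removes the terms $k=1,2$ of the first sum in \eqref{eq:Bexp} and the term $k=0$ of the second. Since $\nabla F=F\xi+\nabla_SF$, a harmonic $Y$ of degree $k\geq1$ satisfies
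\begin{align*}
\E\ip{\nabla F}{V^-Y}&=k(k+d-1)\,\E[(F-1)Y],\\
\E\ip{\nabla F}{V^+Y}&=-(k-1)(k+d-2)\,\E[(F-1)Y].
\end{align*}
Hence $\E\ip{\nabla F}{B_1}=\E[(F-1)U]$, where $U$ has the multipliers $\mu_0=\mu_1=0$ and
\[
\mu_k=k(k+d-1)\,b_k^-\,\mathbf 1_{\{k\geq3\}}-(k-1)(k+d-2)\,b_k^+,\qquad k\geq2 .
\]
By \eqref{eq:multbounds}, $\mu_2\lesssim\nu$ and $\mu_k\lesssim d\,\delta_{k-1}\nu$ for $k\geq3$. Lemma~\ref{lem:smooth} now gives (c).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\emph{Step 1: reduction to a bound on $M$.}
Put
\[
D_F=\log\E F^{-d}\geq0,\qquad D_g=\log\E g(P)^{-(d+1)}\geq0,\qquad D=D_F+D_g .
\]
The body $L=\{F\leq1\}$ has volume $\kappa_d\exp(D_F)$, and $h_L(\nabla F)=1$. By \eqref{eq:rep} and Minkowski's first inequality,
\[
\vartheta=\int h_L\,\dd S_K\geq d\,|K|^{\frac{d-1}d}|L|^{\frac1d}.
\]
Using also $\vartheta=d|K|/\bar H$ and $|Z|=|Z_0|M^{-(d+1)}\exp(D_g)$, we get
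\[
\frac{|Z_K|}{|K|^d}=\frac{\vartheta^{d+1}|Z|}{|K|^d}\geq d^{d+1}\kappa_d|Z_0|\,\frac{\exp(D)}{\bar HM^{d+1}} .
\]
For the ball the left-hand side equals $d^{d+1}\kappa_d|Z_0|$. Proposition~\ref{prop:formula} thus gives
\begin{equation}\label{eq:ratio}
\frac{v(K)}{v(B^d)}\geq\frac{\exp(D)}{\bar HM^{d+1}} .
\end{equation}

\emph{Step 2: rough bounds on $H$.}
Let $y_0=\E B_1=\E[t(a)\nabla_xg]$. By Proposition~\ref{prop:harm}(b) and Lemma~\ref{lem:position}, $|y_0|\leq C/\sqrt d$. The variable $\psi=t(a)-(d+1)r(a)\ip{y_0}\eta$ therefore satisfies $\E|\psi|\leq C/\sqrt d$. By \eqref{eq:iso}, $\E[\psi\nabla g(P)]=e/(d+1)$. Every $z\in Z$ satisfies $|\ip{\nabla g(P)}z|\leq g(z)\leq1/M$, so \eqref{eq:hZ} gives
\begin{equation}\label{eq:H1}
\bar H\leq\E|H|=h_Z(e)\leq C\sqrt d/M .
\end{equation}
If $M\leq1/2$, then \eqref{eq:ratio} and \eqref{eq:H1} give $v(K)/v(B^d)\geq c\,2^d/\sqrt d>1$. So we assume from now on that $M>1/2$.

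For $y\in K$ we have $H\geq\ip y{\nabla F}$, and hence $h_Z(1,-y)=\bar H$. Consequently $|\ip yx|\leq\bar HMg(0,x)$ for all $x\in\R^d$. Together with \eqref{eq:H1} and Lemmas~\ref{lem:rep} and~\ref{lem:position}, this shows that $|H|\leq Cd^2$.

Let $\chi=\max(-1,\min(1,H-1))$ and $Q=\E[\chi\cdot(H-1)]$. Then
\[
\|\chi\|_2^2\leq Q,\qquad\|H-1-\chi\|_1\leq Q,\qquad\|H-1-\chi\|_2^2\leq Cd^2Q,\qquad Q\leq C\sqrt d .
\]
By \eqref{eq:N},
\begin{equation}\label{eq:NH}
N(H-1)\leq C\sqrt Q+d^{1/20}Q\leq Cd^{3/10}\sqrt Q .
\end{equation}

\emph{Step 3: a sign test with a variable threshold.}
Put $\varepsilon=d^{-1/10}$ and $\Lambda(\xi)=1+\varepsilon\chi(\xi)$. By \eqref{eq:hZ}, the point
\[
\E\big[(H(\xi),\nabla F(\xi))\sgn(\Lambda(\xi)a+\ip\xi\eta)\,\big|\,a,\eta\big]
\]
lies in $Z$. Its scalar product with $\nabla g(P)=\nabla G_0(P)+\nabla\Gamma(P)$ is thus at most $1/M$. Averaging over $(a,\eta)$ and using Fubini's theorem, we obtain
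\begin{equation}\label{eq:test}
\frac1M\geq\E[H\alpha(\Lambda)+F\beta(\Lambda)]+\E[HA_\Lambda]+\E\ip{\nabla F}{B_\Lambda},
\end{equation}
where
\[
\alpha(\lambda)=\E\,\frac{a\,t(\lambda a)}{\omega(a)},\qquad\beta(\lambda)=\E\,\frac{r(\lambda a)}{\omega(a)} .
\]
By \eqref{eq:iso0}, $\alpha(1)=1/(d+1)$ and $\beta(1)=d/(d+1)$. By \eqref{eq:rt} and the properties of $a$,
\[
\beta'(\lambda)=-\lambda\alpha'(\lambda),\qquad\frac cd\leq\alpha'(\lambda)=\E\,\frac{a^2t'(\lambda a)}{\omega(a)}\leq\frac Cd,\qquad\lambda\in[\tfrac12,\tfrac32].
\]
The derivative of $H\alpha(\lambda)+F\beta(\lambda)$ is therefore $\alpha'(\lambda)(H-\lambda F)$. For $\lambda$ between $1$ and $\Lambda$,
\[
\sgn(\chi)(H-\lambda F)\geq(1-\varepsilon)|H-1|-2|F-1| .
\]
We integrate from $1$ to $\Lambda$, take expectations, and use $\E|\chi(F-1)|\leq\sqrt Q\,\|F-1\|_2$. With an absolute constant $c_1>0$, this gives
\begin{equation}\label{eq:gain}
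\E[H\alpha(\Lambda)+F\beta(\Lambda)]\geq\frac{\bar H+d}{d+1}+2c_1\frac{\varepsilon Q}d-C\frac\varepsilon d\|F-1\|_2^2 .
\end{equation}
The term containing $Q$ is the gain from varying the threshold.

\emph{Step 4: the error terms.}
Let $\Delta=\min(1,D/d)$. Lemmas~\ref{lem:rep}, \ref{lem:deficit} and~\ref{lem:position} imply
\begin{equation}\label{eq:small}
\|F-1\|_2^2\leq Cd\Delta,\qquad N(F-1)^2\leq C\Delta,\qquad N(\gamma)^2\leq o(1)\Delta .
\end{equation}
So the last term of \eqref{eq:gain} is $o(1)\Delta$ in absolute value.

Next write $HA_\Lambda=A_1+(H-1)A_1+H(A_\Lambda-A_1)$, and note that $|H||\Lambda-1|\leq|H-1|$. Proposition~\ref{prop:harm}(a) and \eqref{eq:NH} give
\[
|\E[HA_\Lambda]|\leq Cd^{-7/10}\sqrt Q\,N(\gamma)\leq c_1\frac{\varepsilon Q}d+Cd^{-3/10}N(\gamma)^2\leq c_1\frac{\varepsilon Q}d+o(1)\Delta .
\]

Finally, Proposition~\ref{prop:harm}(b),(c) and $|\nabla F|\leq C\sqrt d$ give
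\[
|\E\ip{\nabla F}{B_\Lambda}|\leq CN(F-1)N(\gamma)+C\varepsilon\|\chi\|_2N(\gamma).
\]
The first summand is $o(1)\Delta$ by \eqref{eq:small}. If $D\geq d$, then $\Delta=1$ and the second is $o(1)\Delta$ as well. If $D<d$, we use Lemma~\ref{lem:deficit} and $\|\chi\|_2\leq\min(1,\sqrt Q)$ to bound the second summand by
\[
C\frac\varepsilon d\sqrt{QD}+C\varepsilon d^{1/20}\frac Dd\leq c_1\frac{\varepsilon Q}d+o(1)\Delta .
\]

\emph{Step 5: conclusion.}
We insert these estimates and \eqref{eq:gain} into \eqref{eq:test}. The terms containing $Q$ cancel. Since $(\bar H+d)/(d+1)\geq1/2$, for large $d$ we are left with
\[
\frac1M\geq\frac{\bar H+d}{d+1}-o(1)\Delta\geq\frac{\bar H+d}{d+1}\exp\Big(-\frac D{2(d+1)}\Big).
\]
By the inequality between the arithmetic and geometric means, $((\bar H+d)/(d+1))^{d+1}\geq\bar H$. Hence \eqref{eq:ratio} becomes
\[
v(K)\geq\exp(D/2)\,v(B^d)\geq v(B^d).
\]

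If equality holds, then $D_F=0$, and the strict form of Jensen's inequality gives $F=1$ on $\Sp$. By \eqref{eq:rep}, $S_K$ is then a multiple of the uniform measure. A convex body is determined up to translation by its surface area measure \cite[Theorem~8.1.1]{Schneider}. So $K$ is a ball in the chosen position, and the original body is an ellipsoid. Conversely, ellipsoids give equality by affine invariance. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{Beckner} W.~Beckner, Sobolev inequalities, the Poisson semigroup, and analysis on the sphere $S^n$, \emph{Proc. Nat. Acad. Sci. U.S.A.} \textbf{89} (1992), 4816--4819.

\bibitem{CCE} P.~Calka, A.~Chapron and N.~Enriquez, Poisson--Voronoi tessellation on a Riemannian manifold, \emph{Int. Math. Res. Not.} (2021), no.~7, 5413--5459.

\bibitem{CFLXX} Chen, Feng, Li, Xi and Xu, preprint on Petty's conjecture in dimension three (2026), Theorem~1.1, as quoted in \cite{OAI}.

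\bibitem{GM} A.~Giannopoulos and V.~Milman, Extremal problems and isotropic positions of convex bodies, \emph{Israel J. Math.} \textbf{117} (2000), 29--60.

\bibitem{GKT} T.~Godland, Z.~Kabluchko and C.~Th\"ale, Beta-star polytopes and hyperbolic stochastic geometry, \emph{Adv. Math.} \textbf{404} (2022), 108382.

\bibitem{Groemer} H.~Groemer, \emph{Geometric Applications of Fourier Series and Spherical Harmonics}, Cambridge University Press, 1996.

\bibitem{HLYZ} Y.~Huang, E.~Lutwak, D.~Yang and G.~Zhang, The $L_p$-Aleksandrov problem for $L_p$-integral curvature, \emph{J. Differential Geom.} \textbf{110} (2018), 1--29.

\bibitem{IKLM} C.~Icking, R.~Klein, N.-M.~L\^e and L.~Ma, Convex distance functions in 3-space are different, \emph{Fund. Inform.} \textbf{22} (1995), 331--352.

\bibitem{IKM} M.~Irlbeck, Z.~Kabluchko and T.~M\"uller, On the shape of the typical Poisson--Voronoi cell in high dimensions, arXiv:2506.02607.

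\bibitem{KT} Z.~Kabluchko and C.~Th\"ale, The typical cell of a Voronoi tessellation on the sphere, arXiv:1911.07221.

\bibitem{KM} G.~Koshevoy and K.~Mosler, Lift zonoids, random convex hulls and the variability of random vectors, \emph{Bernoulli} \textbf{4} (1998), 377--399.

\bibitem{MS} F.~Mielke-Sulz, The Petty conjecture for convex bodies of revolution, arXiv:2609.13517.

\bibitem{OAI} OpenAI, Petty's projection-volume conjecture in dimensions at least four, preprint (2026), \texttt{github.com/openai/math}.

\bibitem{Petty} C.~M.~Petty, Isoperimetric problems, in: \emph{Proceedings of the Conference on Convexity and Combinatorial Geometry}, University of Oklahoma, 1971, 26--41.

\bibitem{Schneider} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{SW} R.~Schneider and W.~Weil, \emph{Stochastic and Integral Geometry}, Springer, 2008.

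\end{thebibliography}

\end{document}
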